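\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Oscillatory Motions in the Sun--Jupiter Restricted Three Body Problem: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capi\'nski, Guardia, Mart\'in, Seara and Zgliczy\'nski proved, with computer assistance, that every past final motion can be joined to every future one in the planar circular restricted three body problem with the Sun--Jupiter mass ratio and energy $-1$. They also found oscillatory orbits and arbitrarily large periodic orbits that come within $0.5002$ of the center of mass. We prove their theorem by hand, for every mass ratio up to $10^{-3}$ and with $1/2$ in place of $0.5002$. The proof uses a few differential inequalities and the Poincar\'e--Miranda theorem, and no invariant manifolds.
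\end{abstract}

\section{Introduction}

In the planar circular restricted three body problem (PCR3BP), a massless comet is attracted by the Sun and Jupiter, which have masses $1-\mu$ and $\mu$ and revolve on circles. In the frame that turns with them, the position $q\in\mathbb R^2$ and momentum $p\in\mathbb R^2$ of the comet follow the Hamiltonian
\begin{equation}\label{eq:H}
H(q,p)=\frac{\|p\|^2}{2}-q_1p_2+q_2p_1-\frac{1-\mu}{\|q+(\mu,0)\|}-\frac{\mu}{\|q-(1-\mu,0)\|}.
\end{equation}
Chazy \cite{Chazy} distinguished four final motions as $t\to\pm\infty$. They refer to the speed in the non-rotating frame, which is $\|p\|$.
\begin{itemize}
\item $H^\pm$ (hyperbolic): $\|q\|\to\infty$ and the speed has a positive limit.
\item $P^\pm$ (parabolic): $\|q\|\to\infty$ and the speed tends to zero.
\item $B^\pm$ (bounded): $\limsup\|q\|<\infty$.
\item $OS^\pm$ (oscillatory): $\limsup\|q\|=\infty$ and $\liminf\|q\|<\infty$.
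\end{itemize}

Capi\'nski, Guardia, Mart\'in, Seara and Zgliczy\'nski \cite{CGMSZ} showed that all sixteen pairs of a past and a future motion occur for the physical mass ratio $\mu=0.0009537$, at an energy where the comet crosses the orbit of Jupiter. Their proof relies on interval arithmetic and rigorous numerical integration. Our aim is a short proof that needs neither.

\begin{theorem}\label{th:main}
Let $0<\mu\le10^{-3}$. Then the system \eqref{eq:H} satisfies
\[
X^+\cap Y^-\cap\{H=-1\}\neq\emptyset\qquad\text{for all }X,Y\in\{H,P,B,OS\}.
\]
Moreover, the level $\{H=-1\}$ contains
\begin{itemize}
\item an orbit with
\[
\limsup_{t\to\pm\infty}\|q(t)\|=\infty\qquad\text{and}\qquad\liminf_{t\to\pm\infty}\|q(t)\|\le\tfrac12;
\]
\item for every $K>0$, a periodic orbit with
\[
\sup_{t\in\mathbb R}\|q(t)\|\ge K\qquad\text{and}\qquad\inf_{t\in\mathbb R}\|q(t)\|<\tfrac12.
\]
\end{itemize}
\end{theorem}

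Theorem~1 of \cite{CGMSZ} is the case $\mu=0.0009537$, with the weaker bound $0.5002$ in place of $1/2$. The orbits we construct all cross the orbit of Jupiter and keep a distance of at least $1/2$ from the planet.

The first oscillatory motions are due to Sitnikov \cite{Sitnikov}. Alekseev \cite{Alekseev} and Moser \cite{Moser} explained them through symbolic dynamics. For the PCR3BP with large Jacobi constant, they were found by Llibre and Sim\'o \cite{LS} for small $\mu$, and by Guardia, Mart\'in and Seara \cite{GMS} for all $\mu\in(0,1/2]$. Guardia, Lamas and Seara \cite{GLS1,GLS2} combine all final motions with close approaches to the primaries, for sufficiently small $\mu$ and without an explicit threshold. Explicit physical mass ratios are treated, with computer assistance, by Galante and Kaloshin \cite{GK}, in \cite{CGMSZ}, and by Pasiut \cite{Pasiut} for the Earth--Moon system. Paradela and Terracini \cite{PT} give a non-perturbative analytic proof for a different model, the restricted isosceles problem, by variational methods and degree theory. We know of no earlier proof of the theorem of \cite{CGMSZ} that does without a computer.

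\subsection{The Kepler map approach and its implementation}

Moser's method, which \cite{CGMSZ} follows, constructs the stable and unstable manifolds of a degenerate periodic orbit at infinity \cite{McGehee}, shows that they cross, and studies the flow near that orbit. We use instead the picture behind the \emph{Kepler map} of cometary dynamics \cite{Petrosky,CV,MT}: at each perihelion the comet's energy receives a kick that depends on the position of Jupiter, and Kepler's third law then determines where Jupiter is at the next perihelion. In those works the map is an approximate model. We prove rough versions of its two ingredients for the true flow, and these are enough.

In Section~\ref{sec:inner} we consider a rectangle of perihelia on the side of the Sun away from Jupiter. For the orbits through one edge, the torque has a constant sign during the whole passage, so the kick can be bounded from below without evaluating a Melnikov integral. By reversibility the kick has the opposite sign on the opposite edge. In Section~\ref{sec:outer} we show that the rest of the orbit cannot cancel the kick, and that the third law holds with an error below $8\%$. In Section~\ref{sec:proof} we write the equations which say that a sequence of passages forms a single orbit, and solve them all at once by the Poincar\'e--Miranda theorem.

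We never have to locate a homoclinic orbit, which is where the bound $0.5002$ of \cite{CGMSZ} comes from. We lower the energy over many revolutions until a rough estimate puts the perihelion below $1/2$, and then raise it again.

Several ideas are borrowed. Coding orbits by the number of turns of the primaries between passages goes back to \cite{Sitnikov,Alekseev,Moser}. The choice of perihelia opposite to Jupiter, the use of reversibility, and the replacement of transversality by a topological condition are taken from \cite{CGMSZ}. Solving all matching equations by one degree argument is the principle behind covering relations \cite{ZG}. The only non-elementary result we use is Brouwer's fixed point theorem.

\section{Preliminaries}

From now on $0<\mu\le10^{-3}$. We write $q=-r(\cos\psi,\sin\psi)$, so that the Sun lies in the direction $\psi=0$ and Jupiter in the direction $\psi=\pi$. Along an orbit, $\psi$ is treated as a continuous real function. Let $y$ be the radial momentum, $G=q_1p_2-q_2p_1$ the angular momentum, and
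\[
g=G-1.
\]
The distances $d_1$ to the Sun and $d_2$ to Jupiter, and the potential $U$, are given by
\[
d_1^2=r^2-2\mu r\cos\psi+\mu^2,\qquad d_2^2=r^2+2(1-\mu)r\cos\psi+(1-\mu)^2,\qquad U=\frac{1-\mu}{d_1}+\frac{\mu}{d_2}.
\]
We have $H=\frac12(y^2+G^2/r^2)-U-G$, so the condition $H=-1$ reads
\begin{equation}\label{eq:energy}
\frac{\|p\|^2}{2}=\frac{y^2}{2}+\frac{G^2}{2r^2}=g+U.
\end{equation}
Thus $g$ is also the energy of the comet in the non-rotating frame. The equations of motion are
\begin{equation}\label{eq:ode}
\dot r=y,\qquad \dot y=\frac{G^2}{r^3}+U_r,\qquad \dot\psi=\frac{G}{r^2}-1,\qquad
\dot g=-\mu(1-\mu)\,r\sin\psi\,\Big(\frac1{d_1^3}-\frac1{d_2^3}\Big),
\end{equation}
where a subscript $r$ denotes a partial derivative. They are reversible, that is, invariant under $(t,\psi,y)\mapsto(-t,-\psi,-y)$.

We need bounds on the potential in two regions. The first is
\[
D=\{r\ge0.49,\ d_1\le d_2\}=\{r\ge0.49,\ r\cos\psi\ge\mu-\tfrac12\}.
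\]

\begin{lemma}\label{lem:near}
In $D$ we have
\[
|rU-1|\le3.1\mu,\qquad r\,|U+rU_r|\le4.1\mu,\qquad 0.99\le(1-\mu)\frac{r^3}{d_1^3}\le1.01.
\]
In particular $|\dot g|\le1.01\mu/r^2$ in $D$.
\end{lemma}

\begin{proof}
We have $|d_1-r|\le\mu\le r/490$, which gives the third bound. The first follows from $(1-\mu)/(r+\mu)\le U\le1/(r-\mu)$. For a primary at the point $c$, with $d=\|q-c\|$,
\[
(1+r\partial_r)\,d^{-1}=-c\cdot(q-c)\,d^{-3}.
\]
For both primaries the mass times $\|c\|$ equals $\mu(1-\mu)$. Hence $r|U+rU_r|\le2\mu r/d_1^2\le4.1\mu$. The bound on $\dot g$ follows from \eqref{eq:ode}, the third bound and $d_1\le d_2$.
\end{proof}

\begin{lemma}\label{lem:far}
Let $V=U-1/r$ and $v(r)=1/(r^2(r-1))$. For $r\ge2.45$ we have $|V|\le\mu v$ and $|V_r|\le-\mu v_r$. If in addition $|g|\le0.01$, then
\begin{equation}\label{eq:force}
\Big(1-\frac{1.1}{r}\Big)\frac1{r^2}\le-\dot y\le\frac1{r^2}.
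\end{equation}
\end{lemma}

\begin{proof}
Expanding in Legendre polynomials $L_n$, we get
\[
V=\sum_{n\ge2}c_n\,\frac{L_n(\cos\psi)}{r^{n+1}},\qquad c_n=(1-\mu)\mu^n+\mu(\mu-1)^n.
\]
Since $|c_n|\le\mu$, $|L_n(\cos\psi)|\le1$ and $v=\sum_{n\ge2}r^{-n-1}$, the first two bounds follow. For $r\ge2.45$ we have $-r^3v_r=(3r-2)/(r-1)^2\le3$. Therefore $0\le G^2+r^3V_r\le1.1$, and \eqref{eq:force} follows from $\dot y=-r^{-2}+(G^2+r^3V_r)r^{-3}$.
\end{proof}

The angle $\psi$ will be compared with the two functions
\[
A_-(s)=1.94\arctan s-0.51\Big(s+\frac{s^3}{3}\Big),\qquad
A_+(s)=2.06\arctan s-0.49\Big(s+\frac{s^3}{3}\Big).
\]
The following calculus facts are checked in the Appendix.

\begin{lemma}\label{lem:A}
For $0\le s\le2$ we have $A_-(s)>-1/4$, $A_+(s)<1$ and $A_+(s)\le1.53-0.49s$. Moreover $A_-(1/2)>0.62$, and $A_+(s)<0.7$ for $0\le s\le1/2$.
\end{lemma}

\section{Description of the PCR3BP near perihelion}\label{sec:inner}

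\subsection{A rectangle of perihelia}

Let
\[
N=\{(\psi,g):\ |\psi|\le1,\ |g|\le5.6\mu\}.
\]

\begin{lemma}\label{lem:N}
For each $(\psi,g)\in N$ there is a unique $r\in(0.494,0.506)$ for which the point $(r,\psi,y=0,G=1+g)$ has $H=-1$. It depends continuously on $(\psi,g)$. If $g\le0$, then $r<1/2$.
\end{lemma}

\begin{proof}
Let $y=0$ and $0.494\le r\le0.506$. These points lie in $D$, and
\[
-H_r=G^2/r^3+U_r\ge7-d_1^{-2}>0.
\]
We have $r(H+1)=\big(G^2/(2r)-rg\big)-rU$, and the bracket increases with $g$. Since $|g|\le0.0056$, the bracket exceeds $1.0036$ at $r=0.494$ and is less than $0.9965$ at $r=0.506$. By Lemma~\ref{lem:near}, $|rU-1|\le0.0031$. So $H+1$ decreases through zero exactly once, and the zero is continuous by the implicit function theorem.

At $r=1/2$ we have $d_1^2=\frac14-\mu\cos\psi+\mu^2<\frac14(1-\mu)^2$, because $\cos\psi>0.54$. Hence $U>2$ there, and $H+1<2G^2-2-g=g(3+2g)$. If $g\le0$, the zero therefore lies to the left of $1/2$.
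\end{proof}

We identify $z\in N$ with this point of $\{H=-1\}$. The reversing symmetry acts on $N$ by $(\psi,g)\mapsto(-\psi,g)$.

\subsection{The passage and the kick}

On the orbit of $z\in N$ we use Sundman's time $s$, defined by $dt=r\,ds$ and $s=0$ at $z$. A prime denotes $d/ds$. By \eqref{eq:energy} and \eqref{eq:ode}, $r'=ry$ and $r''=r(y^2+G^2/r^2+rU_r)$, so that
\begin{equation}\label{eq:sundman}
r''=2rg+rU+r(U+rU_r),\qquad \psi'=\frac Gr-r.
\end{equation}
For $\mu=0$ and $g=0$ the solution is the parabola $r=(1+s^2)/2$. The next lemma keeps $r$ within $2\%$ of this value.

\begin{lemma}\label{lem:passage}
The orbit of any $z\in N$ is defined for $|s|\le2$, and on this interval
\begin{equation}\label{eq:boot}
d_1\le d_2,\qquad 0.49(1+s^2)\le r\le0.51(1+s^2).
\end{equation}
Also $|g(s)-g(0)|\le2.3\mu$, and $y$ has the sign of $s$. For $0\le s\le2$, both $\psi(s)-\psi(0)$ and $\psi(0)-\psi(-s)$ lie in $[A_-(s),A_+(s)]$.
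\end{lemma}

\begin{proof}
By reversibility it suffices to consider $s\ge0$. The inequalities \eqref{eq:boot} are strict at $s=0$, and while they hold the orbit stays in a compact collision-free part of the energy level. So it is enough to assume \eqref{eq:boot} on an interval $[0,s_1]\subset[0,2]$, and to deduce there both the remaining claims and the strict form of \eqref{eq:boot}.

On this interval the orbit is in $D$, so $|g'|\le1.01\mu/r$ and
\[
|g(s)-g(0)|\le\frac{1.01}{0.49}\,\mu\arctan2<2.3\mu.
\]
In particular $|g|\le0.0079$. By \eqref{eq:sundman} and Lemma~\ref{lem:near},
\[
|r''-1|\le2r|g|+7.2\mu\le0.016+0.009s^2.
\]
Hence $r''>0$, and $y>0$ for $s>0$. Integrating twice, with $r'(0)=0$ and $s^2\le4$, we obtain
\[
\Big|r-\frac{1+s^2}{2}\Big|<0.006+0.008s^2+0.00075s^4\le0.006+0.011s^2\le0.01(1+s^2).
\]
This is the strict form of the bounds on $r$.

Next, $1.94\le(1+s^2)G/r\le2.06$, so $A_-'\le\psi'\le A_+'$ by \eqref{eq:sundman} and \eqref{eq:boot}. This gives the claim on $\psi$.

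It remains to show $d_1<d_2$, that is, $-r\cos\psi<\frac12-\mu$. By Lemma~\ref{lem:A}, $\psi>-5/4$, so this is clear if $\psi\le\pi/2$. If $\psi>\pi/2$, the same lemma gives
\[
-\cos\psi\le\psi-\frac\pi2\le2.53-\frac\pi2-0.49s\le0.96\Big(1-\frac s2\Big)\le\frac{0.96}{1+s^2},
\]
where we used $(1-s/2)(1+s^2)=1-\frac s2(1-s)^2\le1$. Thus $-r\cos\psi\le0.51\cdot0.96<0.49$.
\end{proof}

\begin{lemma}\label{lem:kick}
If $\psi(0)=1$, then $g(-2)-g(2)>0.92\mu$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:A} and~\ref{lem:passage}, $0<\psi<2$ and $d_1\le d_2$ for $|s|\le2$. So $g$ is nonincreasing on $[-2,2]$ by \eqref{eq:ode}, and it suffices to estimate its drop on $[-\frac12,\frac12]$.

There $0.49\le r\le0.64$ and $0<\psi<1.7$. Hence $\cos\psi>-0.13$ and $d_2^2\ge r(r-0.26)+0.998>1$. By \eqref{eq:ode} and Lemma~\ref{lem:near},
\[
-\dot g\ge\mu\sin\psi\,\Big(\frac{0.99}{r^2}-r\Big)\ge\mu\sin\psi\,\Big(\frac{1.01}{r^2}-1\Big)\ge\mu\sin\psi\;\dot\psi .
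\]
The middle step uses $1-r\ge0.36>0.02/r^2$. Since $A_-(1/2)>0.62$, we have $\psi(-\frac12)<0.38$ and $\psi(\frac12)>\pi/2$. Integration gives
\[
g(-\tfrac12)-g(\tfrac12)\ge\mu\big(\cos\psi(-\tfrac12)-\cos\psi(\tfrac12)\big)>\mu\cos0.38>0.92\mu.\qedhere
\]
\end{proof}

\section{Bounds on the excursions towards infinity}\label{sec:outer}

Let $z\in N$. By Lemmas~\ref{lem:A} and~\ref{lem:passage}, at $s=2$ its orbit satisfies
\[
2.45\le r\le2.55,\qquad y>0,\qquad |g|\le7.9\mu,\qquad |\psi|\le2.
\]
The \emph{outgoing leg} of $z$ is the maximal piece of orbit that starts at $s=2$ and has $y>0$. We parameterize it by $r$.

\subsection{The final energy}

\begin{lemma}\label{lem:h}
On the outgoing leg $|g|\le8.2\mu$, and $g$ has a limit $h^+(z)$ at the end of the leg. The function $h^+$ is continuous on $N$, and
\[
\big|h^+(z)-g|_{s=2}\big|\le0.28\mu.
\]
If $h^+(z)>0$ the orbit is in $H^+$, and if $h^+(z)=0$ it is in $P^+$. If $h^+(z)<0$, the leg ends in finite time at an aphelion $r=a$, $y=0$, and
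\begin{equation}\label{eq:a}
a\ge50,\qquad 1-\frac1a\le a\,|h^+(z)|\le1.
\end{equation}
\end{lemma}

\begin{proof}
Consider a compact piece of the leg on which $|g|\le0.01$. Mark the values at its initial point with the index $*$, and let $\Delta$ be the maximum of $|g-g_*|$ on it. By \eqref{eq:energy},
\[
\frac{y^2}{2}+\frac{G_*^2}{2r^2}-\frac1r=g+V-\frac{G^2-G_*^2}{2r^2}.
\]
By \eqref{eq:ode}, the derivative of the left side along the leg, with respect to $r$, is $(G^2-G_*^2)/r^3+V_r$. Therefore
\[
g-g_*=\frac{G^2-G_*^2}{2r^2}+\int_{r_*}^r\frac{G^2-G_*^2}{\rho^3}\,d\rho+V_*-V+\int_{r_*}^rV_r\,d\rho.
\]
As $|G^2-G_*^2|\le2.02\Delta$, the first two terms together are at most $1.01\Delta/r_*^2$ in absolute value. By Lemma~\ref{lem:far}, the other three together are at most $2\mu v(r_*)$. Since $r_*^2\ge6$ and $v(2.45)<0.115$, we conclude that
\begin{equation}\label{eq:tail}
\Delta\le2.41\,\mu\,v(r_*)\le0.28\mu.
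\end{equation}
Starting the piece at $s=2$, we see that $|g|$ never exceeds $8.2\mu<0.01$. So \eqref{eq:force} and \eqref{eq:tail} hold along the whole leg. In particular $y$ decreases, and there are two cases.

Suppose the leg lasts forever. Then $r\to\infty$, since otherwise \eqref{eq:force} would make $y$ negative. By \eqref{eq:tail}, $g$ has a limit $h^+$, and $\|p\|^2\to2h^+$ by \eqref{eq:energy}. So $h^+\ge0$, and the motion is hyperbolic or parabolic as stated.

Otherwise the leg ends at a point with $y=0$ and $r=a$. There \eqref{eq:energy} gives
\[
a\,h^+=-1+\frac1a\Big(\frac{G^2}{2}-a^2V\Big),
\]
and the bracket lies in $(0,1)$. So $h^+<0$ and $1-1/a\le a|h^+|\le1$. As $a>2$ and $|h^+|<0.01$, this implies $a\ge50$.

In the second case $\dot y<0$ at the aphelion, so the aphelion persists for points near $z$ and varies continuously. In the first case, fix a large $r_*$. The legs of points near $z$ reach $r_*$, with values $g_*$ that vary continuously, and $|h^+-g_*|\le2.41\mu v(r_*)$. Since $v(r_*)$ is arbitrarily small, $h^+$ is continuous at $z$ in this case too.
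\end{proof}

\subsection{Kepler's third law}

If $h^+(z)<0$, let $\theta^+(z)\in\mathbb R$ be the value of $\psi$ at the aphelion, and define $k^+(z)$ by
\begin{equation}\label{eq:k}
\theta^+(z)=-\pi\,k^+(z)\,|2h^+(z)|^{-3/2}.
\end{equation}
If $h^+(z)\ge0$, set $k^+(z)=1$.

\begin{lemma}\label{lem:k}
The function $k^+$ is continuous on $N$, and $|k^+-1|\le9|h^+|<0.074$.
\end{lemma}

\begin{proof}
Let $h^+(z)<0$, and put $\bar y(r)=\sqrt{2/r-2/a}$ and $T=\pi(a/2)^{3/2}$. The substitution $r=a\sin^2u$ gives
\[
\int_0^a\frac{dr}{\bar y}=T,\qquad\int_0^a\frac{dr}{r\bar y}=\frac{2T}{a}.
\]
Integrating \eqref{eq:force} from $r$ to $a$, we find $(1-1.1/r)\,\bar y^2\le y^2\le\bar y^2$ on the leg. Also
\[
\frac{d\psi}{dr}=-\frac{w}{\bar y},\qquad\text{where}\quad w=\Big(1-\frac G{r^2}\Big)\frac{\bar y}{y},
\]
and so $1-1/r\le w\le(1-1.1/r)^{-1}\le1+2/r$. Set $w=0$ for the values of $r$ below the start of the leg. These are less than $3$, so $|w-1|\le3/r$ on all of $(0,a)$. Since $\theta^+=\psi|_{s=2}-\int_0^aw\,dr/\bar y$, we get
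\[
|\theta^++T|\le2+\frac{6T}{a}\le\frac{7T}{a}.
\]
Now $k^+=(-\theta^+/T)\,(a|h^+|)^{3/2}$. By \eqref{eq:a}, $|k^+-1|\le8.5/a\le9|h^+|$.

On the open set $\{h^+<0\}$ the aphelion varies continuously, and hence so does $k^+$. At all other points, continuity follows from $|k^+-1|\le9\max(-h^+,0)$.
\end{proof}

For backward time we define $h^-(\psi,g)=h^+(-\psi,g)$ and $k^-(\psi,g)=k^+(-\psi,g)$. By reversibility, $h^-$ describes the past as $h^+$ describes the future. If $h^-<0$, the preceding aphelion has angle $\theta^-=\pi k^-|2h^-|^{-3/2}$.

Lemmas~\ref{lem:passage}, \ref{lem:kick} and~\ref{lem:h}, with $2.3+0.28<2.6$ and $0.92-2\cdot0.28>1/3$, now give
\begin{align}
|h^\pm(\psi,g)-g|&<2.6\mu&&\text{on }N,\label{eq:vertical}\\
\pm\,(h^--h^+)&>\mu/3&&\text{on the edge }\psi=\pm1.\label{eq:horizontal}
\end{align}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Gluing the passages}

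We use the following classical result.

\begin{theorem}[Poincar\'e--Miranda \cite{Miranda,Vrahatis}]\label{th:PM}
Let $Q=\prod_{j=1}^n[\alpha_j,\beta_j]$ and let $f:Q\to\mathbb R^n$ be continuous. Suppose that, for each $j$, we have $f_j\le0$ on the face $x_j=\alpha_j$ and $f_j\ge0$ on the face $x_j=\beta_j$. Then $f$ has a zero in $Q$.
\end{theorem}

Indeed, if $\Pi$ is the nearest point projection onto $Q$, any Brouwer fixed point of $x\mapsto\Pi(x-f(x))$ is a zero of $f$.

For an integer $m\ge1$, let $\lambda_m=-\frac12m^{-2/3}$. This is the energy of a Kepler ellipse whose period is $m$ times that of Jupiter.

\begin{definition}
A sequence $(e_i)_{i\in\mathbb Z}$ is \emph{admissible} if each $e_i$ is either nonnegative or one of the numbers $\lambda_m$, and
\[
|e_i|\le2.8\mu,\qquad|e_{i+1}-e_i|\le\mu/20\qquad\text{for all }i.
\]
\end{definition}

\begin{theorem}\label{th:glue}
For every admissible sequence $(e_i)$ there are points $z_i\in N$, $i\in\mathbb Z$, with the following properties.
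\begin{enumerate}
\item $h^+(z_i)=h^-(z_{i+1})$, and this number differs from $e_i$ by at most $0.05|e_i|$.
\item If $e_i=\lambda_m$, the forward orbit of $z_i$ rises to an aphelion with $m^{2/3}\le r\le3m^{2/3}$ and then descends to $z_{i+1}$.
\item If $(e_i)$ is periodic, so is $(z_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For an arbitrary sequence of points $z_i=(\psi_i,g_i)\in N$, put
\[
E_i=e_i\left(\frac{k^+(z_i)+k^-(z_{i+1})}{2}\right)^{2/3}.
\]
By Lemma~\ref{lem:k} and $0.95^3<0.926^2$, we have $|E_i-e_i|\le0.05|e_i|\le0.14\mu$. Hence, whatever the points are,
\[
|E_i|<3\mu,\qquad|E_{i-1}-E_i|\le0.33\mu.
\]
Consider the following continuous functions of $z_{i-1},z_i,z_{i+1}$:
\[
F_i^1=h^-(z_i)-h^+(z_i)-(E_{i-1}-E_i),\qquad F_i^2=h^-(z_i)-E_{i-1}.
\]
By \eqref{eq:horizontal}, $\pm F_i^1>0$ when $\psi_i=\pm1$. By \eqref{eq:vertical}, $\pm F_i^2>0$ when $g_i=\pm5.6\mu$. These are the sign conditions of Theorem~\ref{th:PM}.

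If $(e_i)$ has period $\ell$, we take the indices modulo $\ell$ and obtain a common zero of all these functions in $N^\ell$. In general, we fix the $z_i$ with $|i|>n$ arbitrarily and solve $F_i^1=F_i^2=0$ for $|i|\le n$. The solution sets of these finite systems are nested nonempty closed subsets of the compact space $N^{\mathbb Z}$, so they have a common point. In both cases
\[
h^+(z_i)=h^-(z_{i+1})=E_i\qquad\text{for all }i.
\]
This proves items 1 and 3.

Let $e_i=\lambda_m$. Then $E_i<0$, so $z_i$ is followed by an aphelion and $z_{i+1}$ is preceded by one. Both aphelia have $y=0$ and $g=E_i$. By \eqref{eq:k} and the definition of $E_i$, their angles differ by
\[
\theta^-(z_{i+1})-\theta^+(z_i)=\pi\big(k^+(z_i)+k^-(z_{i+1})\big)|2E_i|^{-3/2}=2\pi|2e_i|^{-3/2}=2\pi m.
\]
They also have the same radius, because both lie in $\{H=-1\}$ and $H_r=-\dot y>0$ for $r\ge2.45$ by \eqref{eq:force}. So they are the same point of phase space, and the orbit of $z_i$ continues to $z_{i+1}$. The bounds on the radius follow from \eqref{eq:a} and item 1.
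\end{proof}

\subsection{Choice of the sequences}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $n$ with $|\lambda_n|\le\mu/40$, and assign a one-sided sequence to each type of motion:
\[
\begin{aligned}
H&:\ \tfrac{\mu}{40},\tfrac{\mu}{40},\tfrac{\mu}{40},\dots&\qquad\qquad
P&:\ 0,0,0,\dots\\
B&:\ \lambda_n,\lambda_n,\lambda_n,\dots&
OS&:\ \lambda_n,\lambda_{n+1},\lambda_{n+2},\dots
\end{aligned}
\]
Given $X$ and $Y$, let $e_0,e_1,\dots$ be the sequence of $X$, and let $e_{-1},e_{-2},\dots$ be that of $Y$. All terms lie in $[-\mu/40,\mu/40]$, so $(e_i)$ is admissible. Consider the orbit of the point $z_0$ given by Theorem~\ref{th:glue}.

If $X=H$ then $h^+(z_0)>0$, and if $X=P$ then $h^+(z_0)=0$. In these cases the orbit is in $X^+$ by Lemma~\ref{lem:h}. If $X=B$ or $X=OS$, the orbit passes through $z_1,z_2,\dots$, where $r<0.506$. Each passage takes more than one unit of time, so the orbit is defined for all $t\ge0$. Its aphelia are bounded for $X=B$ and tend to infinity for $X=OS$. So the orbit is again in $X^+$. The same argument in backward time shows that it is in $Y^-$.

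For the two remaining claims, let $M=\lfloor(5.5\mu)^{-3/2}\rfloor$. Then $M>2000$, and therefore
\[
-2.8\mu\le\lambda_M\le-2.75\mu,\qquad 0<\lambda_{m+1}-\lambda_m\le\frac{|\lambda_m|}{m}<\frac{\mu}{20}\quad\text{for }m\ge M.
\]
Thus any integers $m_i\ge M$ with $|m_{i+1}-m_i|\le1$ define an admissible sequence $e_i=\lambda_{m_i}$, and the corresponding points $z_i$ lie on a single orbit. Whenever $m_i=M$, we have
\[
h^+(z_i)\le-0.95\cdot2.75\mu<-2.6\mu.
\]
Then $g_i<0$ by \eqref{eq:vertical}, and $r<1/2$ at $z_i$ by Lemma~\ref{lem:N}.

Let $m_0,m_1,\dots$ go in unit steps from $M$ up to $M+1$ and back, then up to $M+2$ and back, and so on, and let $m_{-i}=m_i$. In both directions of time, the resulting orbit has unbounded aphelia and infinitely many perihelia with $r<1/2$. This is the required oscillatory orbit.

Finally, given $K$, choose $m>M$ with $m^{2/3}\ge K$, and repeat the block
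\[
M,\ M+1,\ \dots,\ m-1,\ m,\ m-1,\ \dots,\ M+1
\]
periodically. The resulting orbit is periodic. It has an aphelion with $r\ge K$ and a perihelion with $r<1/2$.
\end{proof}

\begin{remark}
Along all these orbits, at each moment either $d_1\le d_2$ or $r\ge2.45$. Since $d_1+d_2\ge1$, the distance to Jupiter is always at least $1/2$.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
The functions $A_\pm$ are concave on $[0,2]$ and vanish at $0$. From $\arctan\frac12=0.4636\ldots$ and $\arctan2=1.1071\ldots$ we get
\[
A_-(\tfrac12)>0.62,\qquad A_+(\tfrac12)<0.7,\qquad A_-(2)>-0.24.
\]
By concavity, $A_->-1/4$ on $[0,2]$. Since $A_+'(1)=0.05>0$, the function $A_+$ increases on $[0,1]$, and so $A_+<0.7$ on $[0,\frac12]$.

The function $C(s)=A_+(s)+0.49s=2.06\arctan s-0.49s^3/3$ is concave, with $0<C'(1.25)<0.04$ and $C'(1.3)<0$. Its maximum is therefore attained in $[1.25,1.3]$. As $\arctan1.25=\frac\pi4+\arctan\frac19<0.8966$, we have $C(1.25)<1.528$. Hence
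\[
C\le C(1.25)+0.05\cdot0.04<1.53,
\]
which gives $A_+(s)\le1.53-0.49s$. In particular $A_+(s)<1$ for $s\ge1.1$. For $s\le1.1$, the tangent line at $s=1$ gives $A_+(s)\le A_+(1)+0.005<0.975$.
\end{proof}

\end{document}
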